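\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{I\!I}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ha}{\hat{\mathfrak a}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Schellekens' highest weights as simple roots}\\[0.2cm]
{\Large\bf of some generalized Kac-Moody algebras}\\[1.5cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Creutzig, Klauer and Scheithauer realized the generalized Kac-Moody
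algebras attached to the elements of order $p=2,3,5,7$ in $M_{23}$ as
bosonic strings, starting from the entry $\hat{A}_{p-1,p}^r$ of
Schellekens' list. Their proof rests on a character formula which they
established by computer. We give a short proof by hand. The Lie algebra
has a grading in which the simple roots of degree one are Schellekens'
highest weights, and the character formula follows at once.
\vspace*{1cm}

\section{Introduction}

Twisting the denominator identity of the fake monster algebra by an
automorphism of the Leech lattice often gives the denominator identity
of a new generalized Kac-Moody algebra \cite{B2}, \cite{N}, \cite{S1}.
The simple roots and root multiplicities of such a Lie algebra are
known, but it is given only by generators and relations. Borcherds asked
for natural constructions. Candidates come from Schellekens' list
\cite{ANS}, which describes the meromorphic vertex operator algebras of
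central charge $24$ with semisimple spin-1 algebra as modules over affine
Kac-Moody algebras.

Throughout we fix
\[ p \in \{2,3,5,7\}\, , \quad m=\frac{24}{p+1}\, , \quad
   r=\frac{2m}{p-1}\, , \quad
   f(\tau)=\frac{1}{\eta(\tau)^m\eta(p\tau)^m} \, . \]
Let $\g$ be the generalized Kac-Moody algebra attached to the elements of
order $p$ in $M_{23}$ and $V$ the $\hat{A}_{p-1}^r$-module of level $p$
in Schellekens' list. We give a new proof of the main result of
Creutzig, Klauer and Scheithauer \cite{CKS}, which has two parts.

\medskip
{\em The genus $\II_{2m,0}(p^{\epsilon_p(m+2)})$ of level $p$, where
$\epsilon_p=+,-,+,-$ for $p=2,3,5,7$, contains exactly one lattice $N$
without vectors of norm $2$. Its minimal norm is $4,4,4,6$ respectively.
The character of $V$ is
\[ \chi_V=\sum_{\gamma\in N'/N}F_\gamma\,\vartheta_\gamma \]
where $F$ is the lift of $f$ to $N$ and $\vartheta_\gamma$ the theta
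function of $\gamma+N$.}

\medskip
{\em If $V$ is a meromorphic vertex operator algebra with a real form,
then the BRST-cohomology of $V\otimes V_{\II_{1,1}}\otimes V_{b,c}$ in
ghost number one is a Lie algebra isomorphic to $\g$.}

\medskip
The sign $\epsilon_7$ is printed as $+$ in \cite{CKS}, but the signature
forces $-$, as in \cite{S2}. As in \cite{CKS}, the first part does not
assume that $V$ is a vertex operator algebra.

The case $p=2$ goes back to H\"ohn and Scheithauer \cite{HS}, who used
closed formulas for the string functions of $\hat{A}_1$. In \cite{CKS}
the theta coefficients of $\chi_V$ are written as polynomials in string
functions, and their transformation under $S$ and their singular parts
are found by computer. Later approaches cover more cases and use more
theory. M\"oller \cite{M} realizes the Lie algebras of all elements of
squarefree order in $M_{23}$ by means of orbifold theory. Sun, Wang and
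Williams \cite{SWW1} treat Schellekens' list using the coset
decompositions of H\"ohn and Lam. Driscoll-Spittler, Scheithauer and
Wilhelm \cite{DSW} use unitarity and a classification of reflective
automorphic products.

Our idea is to look for $V$ inside $\g$. A suitable norm $0$ vector
grades $\g$ so that $\hat{A}_{p-1}^r$ acts on each homogeneous piece.
The highest weights of the piece of degree one are the simple roots of
degree one. These are easy to list, and they are Schellekens' weights.
Hence the weight multiplicities of $V$ are root multiplicities of $\g$,
which is the character formula. No string functions, $S$-matrices or
orbifolds are needed, and the modular invariance of $\chi_V$ is not used.
About $\g$ we use only the denominator identity by which it is defined.
This identity is also an input in \cite{CKS}.

Grading a hyperbolic Lie algebra by an affine subalgebra is an idea of
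Feingold and Frenkel \cite{FF}. For the Lie algebras considered here the
affine subalgebra and the coordinates of the Weyl vector appear in
\cite{SWW1} and \cite{SWW2}, where they are obtained from Jacobi forms.
Our Proposition \ref{weyl} follows Borcherds' uniform treatment of the
holy constructions of the Leech lattice \cite{B1}. What seems to be new
is to read off Schellekens' decomposition from the simple roots.

We also prove two points which are not carried out in \cite{CKS}, the
uniqueness of $N$ (Proposition \ref{unique}) and one hypothesis of
Borcherds' characterization of generalized Kac-Moody algebras
(Proposition \ref{commute}).

Sections 2 and 3 collect the definitions and the results we quote.

Section 4 contains the proof of the character formula.

Section 5 identifies the Lie algebra of physical states with $\g$.

The appendix reproduces Schellekens' weights and matches them with the
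simple roots.

\section{Generalized Kac-Moody algebras}\label{gkm}

Here we describe $\g$ and quote two general results of Borcherds.

Let $\Lambda_p$ be the sublattice of the Leech lattice fixed by an
element of order $p$ in $M_{23}$. The even lattice
$L=\Lambda_p\oplus\II_{1,1}$ has signature $(2m+1,1)$, level $p$ and
$|L'/L|=p^m$. The genus of an even lattice of prime level is determined
by its signature and determinant, and the genus of $L$ has only one class
(\cite{CS}, Chapter 15, \cite{Ni}, Corollary 1.13.3). So these invariants
characterize $L$.

Let $\hr$ be a primitive norm $0$ vector in $\II_{1,1}$. Note that
$\hr\notin pL'$. The real Lie algebra $\g$ is the generalized Kac-Moody
algebra with Cartan subalgebra $L\otimes\R$ and the following simple
roots:
\begin{itemize}
\item the vectors $\al$ of norm $2$ in $L$ and of norm $2p$ in $pL'$
which satisfy $(\hr,\al)=-\al^2/2$,
\item the vectors $n\hr$ with $n>0$, with multiplicity $m$ if $p\nmid n$
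and $2m$ if $p\mid n$.
\end{itemize}
Write $[f](n)$ for the coefficient of $q^n$ in $f=q^{-1}+m+\ldots$ The
denominator identity of $\g$ (\cite{S1}, Theorem 10.1, see also
\cite{B2}, section 14, and \cite{N}) says that a nonzero $\al\in L$ has
multiplicity
\begin{equation}\label{mult}
\mult(\al)=\begin{cases}
\,[f](-\al^2/2)\, , & \text{if $\al\notin pL'$,}\\
\,[f](-\al^2/2)+[f](-\al^2/2p)\, , & \text{if $\al\in pL'$.}
\end{cases}
\end{equation}
Thus the real roots are the vectors of norm $2$ in $L$ and of norm $2p$
in $pL'$.

The simple root vectors generate the positive part of $\g$. Therefore a
positive root which is not a sum of two positive roots is simple. Also
$(\hr,\al)<0$ for every positive root $\al$ which is not a multiple of
$\hr$.

The following criterion is Theorem 2 in \cite{B3} (cf.\ also \cite{M},
section 2.1).

\begin{thm}\label{criterion}
Suppose a real Lie algebra has a nonsingular invariant symmetric bilinear
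form and is the sum of the finite dimensional eigenspaces of a
self-centralizing subalgebra on which the form is Lorentzian. Suppose
that the norms of the roots are bounded above, and that two root spaces
commute whenever the roots are positive multiples of the same norm $0$
vector. Then it is a generalized Kac-Moody algebra.
\end{thm}

Such a Lie algebra is determined up to isomorphism by its Cartan
subalgebra, with the bilinear form, and its root multiplicities. Indeed,
once the positive roots are fixed, the denominator identity gives the
simple roots recursively (\cite{B2}, proof of Theorem 7.2).

\section{Affine modules and the Weil representation}\label{prelim}

We now define the two sides of the character formula.

Let $A=A_{p-1}^r$ with roots of norm $2$, and let $\rho$ be half the sum
of the positive roots. We denote the fundamental weights of $A_{p-1}$ by
$\omega_1,\ldots,\omega_{p-1}$ and put $\omega_0=0$. The cosets in $A'/A$
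are represented by the vectors
$\omega_g=(\omega_{g_1},\ldots,\omega_{g_r})$ with $g\in\F_p^r$. The
minimal norm in $\omega_g+A$ is
\begin{equation}\label{glue}
\omega_g^2=\sum_{j=1}^r g_j(p-g_j)/p \, , \qquad 0\leq g_j<p \, ,
\end{equation}
and all norms in this coset are congruent modulo $2$. Moreover
$2(\rho,\omega_g)=p\,\omega_g^2$. For a linear code $C\subset\F_p^r$ let
$(A,C)$ be the union of the corresponding cosets. Its dual lattice is
$(A,C^\perp)$.

The irreducible integrable highest weight modules $L(\la)$ of
$\hat{A}_{p-1}^r$ of level $p$ in each factor correspond to those
$\la\in A'$ whose affine labels $(n_0,\ldots,n_{p-1})$, normalized by
$\sum n_i=p$, are nonnegative in each component. The Sugawara
construction has central charge $24$ and gives the highest weight vector
the conformal weight $(\la,\la+2\rho)/4p$ (\cite{K}, Chapter 12).

Let $G\subset\F_p^r$ be the extended Hamming code of length $16$ for
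$p=2$, the zero sum code of length $6$ for $p=3$, and all of $\F_p^r$ for
$p=5,7$. Schellekens' module is
\begin{equation}\label{defV}
V=\bigoplus_{g\in G}L(p\,\omega_g)\,\oplus\,
  \bigoplus_{\la\in B}L(\la)\,\oplus\, m\,L(\rho)
\end{equation}
where $B$ is the set of weights listed in the appendix. If $V_n(\la)$ is
the subspace of conformal weight $n$ and weight $\la$, the character is
\[ \chi_V=\sum_{n,\la}\dim V_{n+1}(\la)\,q^ne^\la \, . \]

Let $N$ be an even positive definite lattice of rank $2m$, level $p$ and
determinant $p^{m+2}$. These lattices form the genus
$\II_{2m,0}(p^{\epsilon_p(m+2)})$. The Weil representation of
$\mathit{SL}_2(\Z)$ on the group algebra of $D=N'/N$ is
\[ \rho_D(T)e^\gamma=e(-\gamma^2/2)\,e^\gamma \, , \qquad
   \rho_D(S)e^\gamma=\frac{i^m}{p^{1+m/2}}
   \sum_{\bt\in D}e\big((\gamma,\bt)\big)\,e^\bt \]
with $e(x)=e^{2\pi ix}$. The lift of $f$ to $N$ is
$F=\sum f|_M\,\rho_D(M^{-1})e^0$, summed over
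$\Gamma_0(p)\backslash\mathit{SL}_2(\Z)$ (cf.\ \cite{S2}). We take the
representatives $1$ and $ST^j$ with $0\leq j<p$ and use
$f|_S(\tau)=i^mp^{m/2}f(\tau/p)$. This gives
\begin{align*}
F_\gamma(\tau)
&=\delta_{\gamma,0}f(\tau)+\frac1p\sum_{j=0}^{p-1}e(j\gamma^2/2)\,
  f\big((\tau+j)/p\big)\\
&=\delta_{\gamma,0}f(\tau)+\sum_{n\in\Z-\gamma^2/2}[f](pn)\,q^n \, .
\end{align*}
The lattice $K=\sqrt{p}\,N'$ is even of level $p$ and determinant
$p^{m-2}$, and $pK'=\sqrt{p}\,N$. The theta functions are
$\vartheta_\gamma=\sum_{\mu\in\gamma+N}q^{\mu^2/2}e^{\sqrt{p}\mu}$, so
that
\begin{equation}\label{coeff}
\sum_{\gamma\in D}F_\gamma\vartheta_\gamma
=\sum_{\substack{n\in\Z\\ \la\in K}}[f](pn-\la^2/2)\,q^ne^\la
+\sum_{\substack{n\in\Z\\ \la\in pK'}}[f](n-\la^2/2p)\,q^ne^\la \, .
\end{equation}

\section{Characters from simple roots}

In this section we grade $\g$ and find $V$ in degree one.

Let $N$ be any lattice in the above genus without vectors of norm $2$,
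and $K=\sqrt{p}\,N'$. The lattice $K\oplus\sqrt{p}\,\II_{1,1}$ has the
same signature, level and determinant as $L$, so the two are isomorphic.
An isomorphism gives coordinates $(\la,k,l)\in K\times\Z\times\Z$ on $L$
with
\[ (\la,k,l)^2=\la^2-2pkl \, . \]
We call $k$ the degree. A vector $(\la,k,l)$ is in $pL'$ if and only if
$\la\in pK'$. Hence (\ref{mult}) and (\ref{coeff}) give
\begin{equation}\label{degreeone}
\sum_{\gamma\in D}F_\gamma\vartheta_\gamma
=\sum_{n\in\Z,\,\la\in K}\mult(\la,1,n)\,q^ne^\la \, .
\end{equation}
Let $\Delta$ be the root system of norm $2$ vectors in $K$. We fix
positive roots $\Delta_+$. Let $\al_i$ be the simple roots, $\theta_j$
the highest roots of the components, and $\rho$ half the sum of the
positive roots.

\begin{prp}\label{weyl}
The root system $\Delta$ has type $A_{p-1}^r$. The coordinates can be
chosen so that
\[ \hr=(\rho,1,2) \, , \]
all simple roots of $\g$ have nonnegative degree, and those of degree $0$
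are the vectors $(-\al_i,0,0)$ and $(\theta_j,0,1)$.
\end{prp}
{\em Proof:} The primitive norm $0$ vector $\delta=(0,0,1)$ lies in $pL'$
and $\hr$ does not. So they are not proportional, and since $L$ is
Lorentzian they are not orthogonal. Thus $\hr=(x,k,l)$ with $k\neq0$. We
choose the coordinates so that $k$ is positive and minimal. The
reflection in a real simple root $\al$ sends $\hr$ to $\hr+\al$. This
vector lies in the same half of the light cone as $\hr$, so its degree is
positive and hence at least $k$. It follows that all simple roots have
nonnegative degree.

Since $pK'$ has no vectors of norm $2p$, the roots of degree $0$ are the
$(\al,0,n)$ with $\al\in\Delta$ and the nonzero multiples of $\delta$.
The reflections in the former preserve degrees and act on $x/pk$ as the
affine Weyl group of $\Delta$. We may therefore assume $0<(x,\al)<pk$ for
all $\al\in\Delta_+$. Then a root $(\al,0,n)$ is positive exactly if
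$n>0$, or $n=0$ and $-\al\in\Delta_+$. The roots $(-\al_i,0,0)$ and
$(\theta_j,0,1)$ are not sums of two positive roots, so they are simple.
Every other positive root of degree $0$ is a sum of at least two of them.
It has inner product at most $-2$ with $\hr$ and is not simple.

The simple roots of degree $0$ thus form the extended Dynkin diagram of
$\Delta$. Let $\ha$ be the corresponding sum of affine Kac-Moody algebras
without derivations. By the Serre presentation (\cite{K}, Theorem 9.11)
there is a homomorphism $\ha\to\g$ which maps the root vector
$t^{-n}\otimes x_\al$ into $\g_{(\al,0,n)}$. Its image contains all
positive root spaces of degree $0$. In particular $\g_\delta$, which has
dimension $2m$, is the image of a space of dimension
$\operatorname{rk}\Delta$. Hence $\Delta$ has full rank $2m$.

The simple roots of degree $0$ have inner product $-1$ with $\hr$. This
gives $x=\rho$ and $(\rho,\theta_j)=pk-1$, so that all components of
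$\Delta$ have Coxeter number $h=pk$. By the strange formula
$\rho^2=2mh(h+1)/12$, and $\hr^2=0$ yields
\[ l=\frac{m(h+1)}{12}=\frac{2(pk+1)}{p+1} \, . \]
The vector $(0,1,-1)$ is a root of norm $2p$. Subtracting a positive root
$(\al,0,n)$ from it gives a vector of norm $\al^2+2p(n+1)>2p$, which is
not a root. So $(0,1,-1)$ is simple and has inner product $-p$ with
$\hr$. This means $l=k+1$. The two formulas for $l$ imply $k=1$, $l=2$
and $h=p$. The only irreducible simply laced root system with Coxeter
number $p$ is $A_{p-1}$. \eop

\begin{prp}\label{unique}
Up to isomorphism $N=\sqrt{p}\,(A,G)$ is the only lattice in
$\II_{2m,0}(p^{\epsilon_p(m+2)})$ without vectors of norm $2$. Its
minimal norm is $4,4,4,6$ for $p=2,3,5,7$.
\end{prp}
{\em Proof:} The code $G^\perp$ is the first order Reed-Muller code, with
weights $0,8,16$, for $p=2$. It is spanned by $(1^6)$ for $p=3$ and is
zero for $p=5,7$. By (\ref{glue}) the lattices $\sqrt{p}\,(A,G)$ and
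$(A,G^\perp)$ are even, and the first has the stated minimal norm. The
second has determinant $p^r/|G^\perp|^2=p^{m-2}$. Hence
$\sqrt{p}\,(A,G)$ lies in the genus.

Conversely let $N$ be in the genus and have no vectors of norm $2$. By
Proposition \ref{weyl} we have $K=(A,C^\perp)$ and $N=\sqrt{p}\,(A,C)$
for some code $C$. The determinant gives $\dim C^\perp=5,1,0,0$, which
settles $p=5$ and $7$. For $p=3$ the code $C$ has no word of weight $1$.
So a generator of $C^\perp$ has no zero entry, and sign changes of the
components turn it into $(1^6)$. For $p=2$ the code $C$ is even and has
no word of weight $2$. So $C^\perp$ has a generator matrix with first row
$(1^{16})$ and distinct columns. These columns are all the vectors of
$\F_2^5$ with first entry $1$, and $C$ is equivalent to $G$. \eop\\

From now on $N=\sqrt{p}\,(A,G)$ and $K=(A,G^\perp)$, and the coordinates
are those of Proposition \ref{weyl}. Note that $\rho^2=4p$. The algebra
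$\ha=\hat{A}_{p-1}^r$ acts on
\[ U=\bigoplus_{n\in\Z,\,\la\in K}\g_{(\la,1,n)}\otimes\C \, . \]

\begin{thm}\label{character}
There is an isomorphism of $\hat{A}_{p-1}^r$-modules $U\to V$ which maps
$\g_{(\la,1,n)}\otimes\C$ onto $V_{n+1}(\la)$. In particular
\[ \chi_V=\sum_{\gamma\in N'/N}F_\gamma\,\vartheta_\gamma \, . \]
\end{thm}
{\em Proof:} The raising operators of $\ha$ belong to the negatives of
the simple roots of degree $0$. In each component these add up to
$-\delta$, which has inner product $p$ with every vector of degree $1$.
So $U$ has level $p$. It is integrable because the norms of the roots are
bounded above.

An iterated bracket of simple root vectors which has degree $1$ involves
one of degree $1$ and otherwise only those of degree $0$. Hence the
simple root vectors of degree $1$ generate $U$. By the defining relations
of $\g$ the raising operators annihilate them. Integrable highest weight
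modules are irreducible (\cite{K}, Corollary 10.4) and the simple root
vectors are linearly independent. It follows that
\[ U=\bigoplus L(\la) \]
where $\al=(\la,1,n)$ runs through the simple roots of degree $1$,
counted with multiplicity.

Since $\hr^2=0$, the equation $(\hr,\al)=-\al^2/2$ can be written as
$(\al+\hr)^2=0$ or as $(\al-\hr)^2=2\al^2$. With $\hr=(\rho,1,2)$ these
become
\[ n+1=(\la,\la+2\rho)/4p \qquad\text{and}\qquad
   (\la-\rho)^2=2\al^2 \, . \]
The first shows that $L_0$ has eigenvalue $n+1$ on the highest weight
vectors, and hence on every $\g_{(\la,1,n)}$. The second gives the
highest weights. There are three kinds.

The only imaginary simple root of degree $1$ is $\hr$. It contributes
$mL(\rho)$.

The simple roots of norm $2p$ give the $\la\in pK'$ with
$(\la-\rho)^2=4p$. Being a highest weight, such a $\la$ has nonnegative
labels. These are divisible by $p$ and have sum $p$ in each component, so
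$\la=p\,\omega_g$. Here $g\in G$ because $K'=(A,G)$. All $g\in G$ occur
since $(p\,\omega_g-\rho)^2=\rho^2=4p$.

The simple roots of norm $2$ give the $\la\in K$ with $(\la-\rho)^2=4$
and $\la^2=2\bmod 2p$. Equivalently
\begin{equation}\label{short}
\la=\rho+\bt \qquad\text{with}\qquad \bt\in K\, , \quad \bt^2=4\, ,
\quad (\rho,\bt)=-1\bmod p \, .
\end{equation}
We list these vectors in the appendix. They are exactly the elements of
$B$.

Thus $U$ is the module (\ref{defV}), and the formula for $\chi_V$ is
(\ref{degreeone}). \eop

\section{The Lie algebra of physical states}

It remains to pass from the character of $V$ to the bosonic string.

Suppose that $V$ is a simple vertex operator algebra extending the affine
vertex operator algebra $L(0)$, with the same conformal vector, and that
$V$ has a real form. As in \cite{CKS} the real form is understood to
respect the grading by weights. Let $\fb$ be the BRST-cohomology of ghost
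number one of the real vertex superalgebra
$V\otimes V_{\II_{1,1}}\otimes V_{b,c}$.

Since $V$ is simple and $L_1V_1=0$, it has a nonsingular invariant
bilinear form \cite{Li}. We use the standard description of $\fb$
(\cite{LZ}, section 2.4, \cite{B2}, sections 5 and 6). It is the space of
Virasoro primary vectors of conformal weight $1$ in
$V\otimes V_{\II_{1,1}}$ modulo the radical of the bilinear form. The
bracket is $[x,y]=x_0y$, and the induced form is nonsingular, symmetric
and invariant. Let $\fb_{(\la,k,l)}$ be the part of weight $\la\in K$ and
momentum $(k,l)\in\II_{1,1}$. This grades $\fb$ by $L$. The no-ghost
theorem (\cite{B2}, Theorem 5.1) states that
\[ \fb_{(\la,k,l)}\cong V_{kl+1}(\la) \quad
   \text{for $(\la,k,l)\neq0$} \, , \qquad
   \fb_0\cong V_1(0)\oplus(\II_{1,1}\otimes\R) \, . \]
Theorem \ref{character} and (\ref{mult}) now give
\begin{equation}\label{samemult}
\dim\fb_\al=\mult(\la,1,kl)=\mult(\al)
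\qquad\text{for $\al=(\la,k,l)\neq0$}
\end{equation}
and $\dim V_1(0)=2m$. After rescaling the form, $\fb_0$ is $L\otimes\R$
and acts on $\fb_\al$ through $\al$.

This establishes all hypotheses of Theorem \ref{criterion} except the
last. M\"oller \cite{M} proves the analogous condition using the
structure theory of meromorphic vertex operator algebras. We derive it
from the representation theory of $\mathit{sl}_2$.

\begin{prp}\label{commute}
Let $\zeta\in L$ be nonzero of norm $0$ and $a,b$ positive integers. Then
$[\fb_{a\zeta},\fb_{b\zeta}]=0$.
\end{prp}
{\em Proof:} We may work over $\C$. First we describe the root spaces.
The double commutant in $V$ of the Heisenberg algebra of $V_1(0)$ is the
kernel of the coset Virasoro operator $L_{-1}$. This is also the kernel
of the coset operator $L_0$ because integrable highest weight modules are
unitary. By Theorem \ref{character} it consists of one Fock space for
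each vector of $N$. As $V$ is simple, it is the lattice vertex operator
algebra $V_N$ \cite{LX}. Hence
\[ V\otimes V_{\II_{1,1}}=\bigoplus_{\gamma\in D}
   C_\gamma\otimes V_{\gamma+(N\oplus\II_{1,1})} \]
where $C_\gamma$ has graded dimension $qF_\gamma\prod_{n>0}(1-q^n)^{2m}$.
Intertwining operators between irreducible lattice modules are unique up
to scalars \cite{DL}. So the vertex operators are tensor products of
these with operators between the $C_\gamma$.

We identify $D$ with $L/pL'=K/pK'$ and write $|\al\rangle$ for the ground
state corresponding to $\al\in L$. Let $\al\neq0$ have norm $0$ and class
$\gamma$. If $\gamma=0$, the graded dimension of $C_\gamma$ is
$1+O(q^2)$, and $\fb_\al$ consists of the $h(-1)|\al\rangle$ with
$(h,\al)=0$ modulo $\al(-1)|\al\rangle$. If $\gamma\neq0$, it is
$mq+O(q^2)$, and $\fb_\al$ consists of the $u\otimes|\al\rangle$ with
$u\in C_\gamma$ of conformal weight $1$. For nonzero multiples $\al,\bt$
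of $\zeta$ with $\al+\bt\neq0$ the lattice vertex operators give, up to
nonzero factors,
\begin{align*}
\big[\,h(-1)|\al\rangle\, ,\,h'(-1)|\bt\rangle\,\big]
  &=(h,h')\,\al(-1)|\al+\bt\rangle=0 \, ,\\
\big[\,h(-1)|\al\rangle\, ,\,v\otimes|\bt\rangle\,\big]
  &=(h,\bt)\,v\otimes|\al+\bt\rangle=0 \, ,\\
\big[\,u\otimes|\al\rangle\, ,\,v\otimes|\bt\rangle\,\big]
  &=u_0v\otimes|\al+\bt\rangle \qquad\text{if $\al+\bt\notin pL'$} \, .
\end{align*}
The first two lines prove the claim if $a\zeta$ or $b\zeta$ is in $pL'$.
Since $([x,y],z)=(x,[y,z])$, they also prove it if $(a+b)\zeta\in pL'$.
We are left with $\zeta\notin pL'$ and $p\nmid ab(a+b)$, so that $p$ is
odd. By the third line, the validity of the claim for all such $a,b$
depends only on the isotropic line spanned by $\zeta$ in $L/pL'$.

Suppose that $\zeta$ is orthogonal to $m$ pairwise orthogonal vectors
$\bt_1,\ldots,\bt_m\in L$ of norm $2$. There are no roots of norm $4$ or
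$8$. Hence the $\fb_{\pm\bt_i}$ generate a copy of $\mathit{sl}_2^m$,
with standard generators $x_i,y_i$, which acts on
\[ \fb_{n\zeta}\oplus\bigoplus_{i=1}^m
   \big(\fb_{n\zeta+\bt_i}\oplus\fb_{n\zeta-\bt_i}\big) \, . \]
For $p\nmid n$ the first summand has dimension $m$ and the others have
dimension $1$, so this is the adjoint representation. Therefore the
automorphism $\prod_i\exp(\ad x_i)\exp(-\ad y_i)\exp(\ad x_i)$ of $\fb$
is $-1$ on each of $\fb_{a\zeta}$, $\fb_{b\zeta}$ and $\fb_{(a+b)\zeta}$.
This forces $[\fb_{a\zeta},\fb_{b\zeta}]=0$.

Such a $\zeta$ exists. In each component of $A$ take the differences of
the first and second, third and fourth, \ldots\ unit vectors. These are
$m$ orthogonal roots $\bt_i$. For $p=3,5,7$ let $w\in A$ be
\[ (1,1,-2)\oplus0^5\, , \quad
   (1,1,-1,-1,0)\oplus(2,2,-2,-2,0)\, , \quad
   (1,1,2,2,-3,-3,0) \, . \]
Then $\zeta=(w,1,w^2/2p)$ lies in $L\backslash pL'$, has norm $0$ and is
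orthogonal to the $\bt_i$.

It now suffices to show that the automorphisms of $L$ permute the
isotropic lines of $L/pL'$ transitively. Two such lines which are not
orthogonal have generators $\mu,\nu\in K$ with $(\mu,\nu)=-1\bmod p$.
Then $(\mu-\nu)^2=2\bmod 2p$, so $(\mu-\nu,1,l)$ has norm $2$ for some
integer $l$. The reflection in this vector exchanges the two lines. If
$\mu$ and $\nu$ are orthogonal modulo $p$, take a class $\xi$ orthogonal
to neither and add a multiple of $\mu$ to make it isotropic. Both lines
are then equivalent to the line through $\xi$. \eop

\begin{thm}
The Lie algebra $\fb$ is isomorphic to $\g$. In particular it has the
simple roots given in section \ref{gkm} and the denominator identity of
$\g$.
\end{thm}
{\em Proof:} By Theorem \ref{criterion} and Proposition \ref{commute},
$\fb$ is a generalized Kac-Moody algebra with Cartan subalgebra
$L\otimes\R$. By (\ref{samemult}) it has the same root multiplicities as
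$\g$. These data determine it. \eop

\section*{Appendix}

We state Schellekens' set $B$ (\cite{ANS}, reproduced in \cite{CKS}) and
show that it consists of the solutions of (\ref{short}).

The code $G$ acts on weights by rotating the labels of each component.
The set $B$ is as follows.
\begin{itemize}
\item $p=2$: the weights equal to $(1,1)$ on the support of a word of
weight $8$ in $G^\perp$, with an odd number of $(2,0)$ and of $(0,2)$ in
the other $8$ places.
\item $p=3$: the $G$-orbits of the permutations of $(1,1,1)^4(3,0,0)^2$,
of $(2,1,0)^5(0,2,1)$ and of $(2,0,1)^5(0,1,2)$.
\item $p=5$: the $G$-orbits of $(2,0,1,0,2)^2$,
$(3,0,1,1,0)(2,0,0,2,1)$ and $(1,1,1,1,1)(1,0,0,1,3)$, with the two
components in either order.
\item $p=7$: the $G$-orbits of $(2,0,0,2,0,3,0)$, $(2,1,0,3,1,0,0)$,
$(1,0,1,0,1,2,2)$ and $(2,0,0,1,3,0,1)$.
\end{itemize}

We write the simple roots of $A_{p-1}$ as $e_i-e_{i+1}$, $1\leq i<p$,
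with indices modulo $p$. If a component of $\bt$ is $\sum b_ie_i$, the
same component of $\rho+\bt$ has labels
\[ n_i=1+b_i-b_{i+1} \, . \]
So rotating the coordinates rotates the labels. We call
$(\rho,\bt)\bmod p$ the height of $\bt$. The root $e_i-e_j$ has height
$j-i$. A vector of norm $4$ in $K=(A,G^\perp)$ is a sum of two roots in
different components, a vector $e_a+e_b-e_c-e_d$ in one component, or a
minimal vector of a nonzero glue class. For each kind we find those of
height $-1$.

\medskip
{\em Two roots in different components.} For $p=2$ the height is $0$, and
for $p=7$ there is only one component. For $p=3$ both roots have height
$1$ and give rotations of $(3,0,0)$. For $p=5$ the heights are $(1,3)$,
$(3,1)$ or $(2,2)$. The roots of height $1,2,3$ give the rotations of
$(3,0,1,1,0)$, $(2,0,1,0,2)$, $(2,0,0,2,1)$ respectively. In both cases
$G$ rotates the two components independently.

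\medskip
{\em The vectors $e_a+e_b-e_c-e_d$.} These exist only for $p=5$ and $7$.
After a rotation $a+b=0$, and the condition is $c+d=-1$. The solutions
with four distinct indices are
\[ \begin{array}{c|c|c|l}
p & \{a,b\} & \{c,d\} & \text{labels up to rotation}\\ \hline
5 & \{2,3\} & \{0,4\} & (1,0,0,1,3)\\
7 & \{1,6\} & \{2,4\} & (2,0,0,2,0,3,0)\\
7 & \{2,5\} & \{0,6\} & (2,1,0,3,1,0,0)\\
7 & \{3,4\} & \{0,6\} & (1,0,1,0,1,2,2)\\
7 & \{3,4\} & \{1,5\} & (2,0,0,1,3,0,1)
\end{array} \]

\medskip
{\em Glue vectors.} These exist only for $p=2$ and $3$. For $p=2$ the
vector $\bt$ has entries $\pm\omega_1$ on the support of a word of weight
$8$ in $G^\perp$, whose complement is again such a word. With $s$ minus
signs the height is $4-s$, so $s$ is odd. The entries
$-\omega_1,0,\omega_1$ give the labels $(2,0),(1,1),(0,2)$.

For $p=3$ we have $\bt=\pm(\bar{e}_{i_1},\ldots,\bar{e}_{i_6})$ where
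$\bar{e}_i=e_i-(e_0+e_1+e_2)/3$ has height $2-i$. The condition is
$i_1+\ldots+i_6=\pm1\bmod 3$, with the sign of $\bt$. For each sign the
solutions form one $G$-orbit. The representatives
$(\bar{e}_0^{\,5},\bar{e}_1)$ and $-(\bar{e}_1^{\,5},\bar{e}_0)$ give
$(2,1,0)^5(0,2,1)$ and $(2,0,1)^5(0,1,2)$.

\medskip
Together the three kinds give exactly the set $B$.

\end{document}
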